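\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\sump}{\sideset{}{'}\sum}
\newcommand{\prodp}{\sideset{}{'}\prod}

\begin{document}

\title[Supercongruences via summation by parts]{Supercongruences for multivariate Ap\'ery numbers via summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2014, A.~Straub extended the supercongruences
\[
  A(p^r m) \equiv A(p^{r-1} m) \pmod{p^{3r}}
\]
for the Ap\'ery numbers to the Taylor coefficients of a family of rational functions indexed by partitions. We give a short and self-contained proof of his theorem in full, including negative indices and the primes $2$ and $3$.

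The original proof rests on Jacobsthal's binomial congruence and on an induction over $p$-adic digits that goes back to Beukers. A single summation by parts replaces this induction along with the digit congruences it requires. The part of Jacobsthal's congruence that is still needed follows in a few lines by pairing the factors of a product.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Ap\'ery numbers}
\begin{equation}\label{eq:apery}
  A(n) = \sum_{k=0}^n \binom{n}{k}^2 \binom{n+k}{k}^2
\end{equation}
are named after R.~Ap\'ery, who used them to show that $\zeta(3)$ is irrational \cite{apery}. For primes $p \geq 5$ and integers $m, r \geq 1$, they obey the \emph{supercongruences}
\begin{equation}\label{eq:apery-sc}
  A(p^r m) \equiv A(p^{r-1} m) \pmod{p^{3r}}.
\end{equation}
Prompted by a conjecture of S.~Chowla, J.~Cowles and M.~Cowles \cite{ccc}, I.~Gessel \cite{gessel82} and Y.~Mimura \cite{mimura} settled the case $r=1$. For arbitrary $r$, the result is due to M.~Coster \cite{coster}, after F.~Beukers \cite{beukers} had treated the companion congruence for $A(p^r m-1)$.

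A.~Straub \cite{straub14} discovered that both congruences are instances of one statement in four variables. It concerns the numbers
\begin{equation}\label{eq:apery4}
  A(\bn) = \sum_{k\in\Z} \binom{n_1}{k}\binom{n_3}{k}\binom{n_1+n_2-k}{n_1}\binom{n_3+n_4-k}{n_3},
\end{equation}
which specialize to $A(n,n,n,n)=A(n)$ and $A(-n,-n,-n,-n)=A(n-1)$ for $n\geq1$. Negative entries are explained in Remark~\ref{rk:neg}.

\begin{theorem}[Straub]\label{thm:apery4}
If $\bn\in\Z^4$, $p\geq5$ is prime and $r\geq1$, then
\[
  A(p^r\bn)\equiv A(p^{r-1}\bn) \pmod{p^{3r}}.
\]
\end{theorem}

This is one case of the main result of \cite{straub14}, recalled below as Theorem~\ref{thm:main}. The purpose of this note is to give a simpler proof of that result.

Let us describe the idea for Theorem~\ref{thm:apery4}. Write $T(k)$ for the $k$th summand of $A(p^r\bn)$. If $p\nmid k$, then $T(k)$ is in general divisible only by $p^{2r}$, and the difficulty is to see why these terms add up to a multiple of $p^{3r}$. Put $D(k)=k^2T(k)$, and let $W(k)$ be the $k$th partial sum of $\sum_{p\nmid i}1/i^2$. Summation by parts gives
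\begin{equation}\label{eq:idea}
  \sum_{p\nmid k} T(k) = \sum_{k\neq0} \frac{W(k)}{k}\cdot k\bigl(D(k)-D(k+1)\bigr).
\end{equation}
On the right, no cancellation is left to explain. The quotient $W(k)/k$ is a $p$-adic integer, and the ratio of consecutive binomial coefficients shows that $k(D(k)-D(k+1))$ is a multiple of $p^{3r}$. The argument is the same for every $r$.

Section~\ref{sec:review} reviews earlier proofs and says what we take from them. The general theorem is stated in Section~\ref{sec:main}. Its proof, in Sections~\ref{sec:summands} and~\ref{sec:sc}, relies on no result from the cited papers.

\begin{remark}\label{rk:neg}
In keeping with \cite{straub14}, binomial and multinomial coefficients with integer entries are defined by
\begin{equation}\label{eq:gamma}
  \binom{a_0+\dots+a_\rho}{a_0,\dots,a_\rho}
  = \lim_{z\to0}\frac{\Gamma(z+a_0+\dots+a_\rho+1)}{\Gamma(z+a_0+1)\cdots\Gamma(z+a_\rho+1)}.
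\end{equation}
Thus $\binom{a+b}{b}=\binom{a+b}{a}$ equals $(a+1)\cdots(a+b)/b!$ if $b\geq0$, and it is zero if $a$ and $b$ are both negative. It is always an integer, and whether it vanishes depends only on the signs of $a$, $b$ and $a+b$.
\end{remark}

\section{Review of earlier proofs}\label{sec:review}

The proof in \cite[Section~5]{straub14}, which develops those of Gessel \cite{gessel82} and Beukers \cite{beukers}, treats the terms with $p\mid k$ and $p\nmid k$ separately.

For $p\mid k$, it invokes E.~Jacobsthal's binomial congruence \cite{jacobsthal}, in the form that Gessel \cite{gessel83} proved for all primes, and carries it over to negative entries by reflection formulas. The prime $2$ then calls for a case analysis involving $r$, the valuation of $k$ and the shape of the partition. For $p\nmid k$, the cubic congruence takes three further lemmas \cite[Lemmas~5.4--5.6]{straub14}, besides a congruence for sums of inverse squares. Two of them describe how binomial coefficients change when the last $p$-adic digit of $k$ is deleted. The third is an induction that removes the digits one at a time.

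R.~Osburn, B.~Sahu and Straub \cite{oss} apply the same scheme to other sequences, and J.-C.~Liu \cite{liu} refines their congruences modulo $p^{3r+1}$. A different route leads through $q$-analogs. O.~Gorodetsky \cite{gorodetsky} recovers \eqref{eq:apery-sc} from a general criterion involving derivatives at roots of unity, and Straub \cite{straub19} obtains a polynomial version of the case $r=1$ of Theorem~\ref{thm:apery4}. For the whole of Theorem~\ref{thm:main}, we know of no proof other than the original one.

From \cite{gessel82}, \cite{beukers} and \cite{straub14} we keep the separation of the two kinds of terms, the factorization \eqref{eq:factor}, and the count of powers of $p$ when $p\mid k$. Lemma~\ref{lem:W} is classical. Lemma~\ref{lem:pair} is a weak form of Jacobsthal's congruence. To prove it, we split a product as in \cite[Lemma~2]{beukers} and pair its factors as in the usual proofs of Wolstenholme's theorem. Doing this directly in \eqref{eq:gamma} covers all signs at once, and it reduces the anomaly at $p=2$ to one unpaired factor.

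The main new step is \eqref{eq:idea} together with Lemma~\ref{lem:step}. It eliminates the digit congruences and the induction. Summation by parts is of course a standard tool, and its continuous counterpart gains powers of $p$ in a similar way in the work of A.~Schwarz, V.~Vologodsky and J.~Walcher \cite{svw}. We have not seen it applied to \eqref{eq:apery-sc}.

\section{Main result and examples}\label{sec:main}

Let $\lambda=(\lambda_1,\dots,\lambda_\ell)$ be a tuple of positive integers with sum $d$, and put $s(j)=\lambda_1+\dots+\lambda_{j-1}$. For $\varepsilon\in\{-1,1\}$ and $\bn\in\Z^d$, define
\begin{equation}\label{eq:A}
  A_{\lambda,\varepsilon}(\bn) = \sum_{k\in\Z}\varepsilon^k\prod_{j=1}^{\ell}
  \binom{n_{s(j)+1}+\dots+n_{s(j)+\lambda_j}-(\lambda_j-1)k}{n_{s(j)+1}-k,\dots,n_{s(j)+\lambda_j}-k,\,k}.
\end{equation}
Although we do not use this, for $\bn\in\Z_{\geq0}^d$ these sums are the Taylor coefficients of
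\[
  \Biggl(\prod_{j=1}^{\ell}\bigl(1-x_{s(j)+1}-\dots-x_{s(j)+\lambda_j}\bigr)-\varepsilon x_1\cdots x_d\Biggr)^{-1};
\]
see \cite[Theorem~3.1]{straub14}. The result to be proved is \cite[Theorem~3.2]{straub14}.

\begin{theorem}[Straub]\label{thm:main}
Suppose that $\ell\geq2$ and that $\bn\in\Z^d$ is such that \eqref{eq:A} has only finitely many nonzero terms. Let $p$ be a prime and $r\geq1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $p\geq3$, or if $p=2$ and $\varepsilon=1$, then
\begin{equation}\label{eq:sc2}
  A_{\lambda,\varepsilon}(p^r\bn)\equiv A_{\lambda,\varepsilon}(p^{r-1}\bn)\pmod{p^{2r}}.
\end{equation}
\item If $p\geq5$ and $\lambda_j\leq2$ for all $j$, then
\begin{equation}\label{eq:sc3}
  A_{\lambda,\varepsilon}(p^r\bn)\equiv A_{\lambda,\varepsilon}(p^{r-1}\bn)\pmod{p^{3r}}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{example}
Let $\varepsilon=1$. The choice $\lambda=(2,2)$ gives Theorem~\ref{thm:apery4}. On the diagonal, $\lambda=(2,1)$ gives Ap\'ery's sequence $\sum_k\binom nk^2\binom{n+k}{k}$ for $\zeta(2)$, and $\lambda=(1,1,1)$ gives the Franel numbers $\sum_k\binom nk^3$. For $\lambda=(3,1)$, congruence \eqref{eq:sc3} can fail \cite[Example~3.5]{straub14}.
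\end{example}

\section{The summands}\label{sec:summands}

We fix the data of Theorem~\ref{thm:main}, put $q=p^r$, and write
\[
  A_{\lambda,\varepsilon}(q\bn)=\sum_{k\in\Z}\varepsilon^k\,T(k),
\]
where $T(k)$ is the product in \eqref{eq:A} evaluated at $q\bn$. From now on, the letters $m,m',m_1,m_2,\dots$ denote entries of $q\bn$, so they are multiples of $q$. Congruences are taken in the $p$-adic integers: $x\equiv y\pmod c$ means $x-y\in c\,\Z_p$.

Definition \eqref{eq:gamma} gives, for all integers $n$ and $k$,
\begin{equation}\label{eq:absorb}
  k\binom nk=n\binom{n-1}{k-1},\qquad (n-k)\binom nk=n\binom{n-1}{k}.
\end{equation}
By cancellation of gamma factors, it also gives
\begin{equation}\label{eq:factor}
  \binom{m_1+\dots+m_\rho-(\rho-1)k}{m_1-k,\dots,m_\rho-k,\,k}
  =\binom{m_1}{k}\prod_{t=2}^{\rho}\binom{m_1+\dots+m_t-(t-1)k}{m_t-k}.
\end{equation}
We call $\binom{m_1}{k}$ the \emph{leading factor}. Thus $T(k)$ is a product of binomial coefficients, $\ell$ of which are leading factors. For large $|k|$, the signs in Remark~\ref{rk:neg} are the same for all positive multiples of $\bn$, so both sides of \eqref{eq:sc2} are finite sums. If $\lambda_j\leq2$ for all $j$, then the only factors that occur are of the forms
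\begin{equation}\label{eq:types}
  \binom mk\qquad\text{and}\qquad\binom{m+m'-k}{m'-k}.
\end{equation}

When $p\mid k$, all entries of these binomial coefficients are multiples of $p$, and a star will indicate that every entry has been divided by $p$. In particular, $T^*(k)$ is the product in \eqref{eq:A} evaluated at $p^{r-1}\bn$ and $k/p$. With $g=\gcd(k,q)$, we have
\begin{equation}\label{eq:div}
  \binom mk\equiv0\pmod{q/g},\qquad\text{and}\qquad
  \binom mk^{\!*}\equiv0\pmod{q/g}\quad\text{if } p\mid k.
\end{equation}
This is trivial for $g=q$. Otherwise $g$ is the exact power of $p$ in $k$, and both numbers are integer multiples of $m/k$ by \eqref{eq:absorb}.

\section{The supercongruences}\label{sec:sc}

The proof uses three short lemmas. A prime on a sum or product means that indices divisible by $p$ are omitted. For $k<0$, we follow the usual convention that $\sum_{i=1}^k$ is the negative of $\sum_{i=k+1}^0$, and $\prod_{i=1}^k$ is the reciprocal of $\prod_{i=k+1}^0$.

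\begin{lemma}\label{lem:W}
If $p\geq5$, then, for all $k\in\Z$,
\[
  W_\varepsilon(k):=\sump_{i=1}^{k}\frac{\varepsilon^i}{i^2}\equiv0\pmod k.
\]
\end{lemma}

\begin{proof}
We may assume that $k$ is a nonzero multiple of $p$. Let $g$ be the exact power of $p$ in $k$. The sum breaks into blocks of length $g$, each congruent to $\pm W_\varepsilon(g)$ modulo $g$. Exactly one of $i$ and $g-i$ is even, and exactly one is less than $g/2$. Hence
\[
  W_\varepsilon(g)\equiv(1+\varepsilon)\sump_{0<i<g/2}\frac1{(2i)^2}\equiv\frac{1+\varepsilon}{8}\,W_1(g)\pmod g.
\]
This says that $W_{-1}(g)\equiv0$ and $3W_1(g)\equiv0$ modulo $g$.
\end{proof}

The second lemma will handle the terms with $p\mid k$.

\begin{lemma}\label{lem:pair}
Let $p$ be any prime, let $g>1$ be a power of $p$ dividing the integers $a$ and $b$, and let $B=\binom{a+b}{b}$. Then $B=uB^*$ for some $u\in\Z_p$, and the following hold.
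\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $u\equiv1\pmod{g^2}$, except that $u\equiv-1\pmod4$ if $g=2$ and $a\equiv b\equiv2\pmod4$. In either case, $B\equiv B^*\pmod{g^2}$.
\item If $p\geq5$, then $u\equiv1\pmod{g\,a(a+b)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:gamma}, we have $B=\lim_{z\to0}\prod_{i=1}^b\bigl(1+\frac{a}{z+i}\bigr)$. The factors with $p\mid i$ form the same product for $a/p$, $b/p$ and $z/p$, which tends to $B^*$. So $B=uB^*$ with
\[
  u=\prodp_{i=1}^{b}\Bigl(1+\frac ai\Bigr).
\]
The involution $i\mapsto b-i$ permutes the indices of this product, and
\begin{equation}\label{eq:pair}
  \Bigl(1+\frac ai\Bigr)\Bigl(1+\frac a{b-i}\Bigr)=1+\frac{a(a+b)}{i(b-i)}\equiv1\pmod{g^2}.
\end{equation}
An unpaired index $i=b/2$ occurs exactly when $g=2$ and $b\equiv2\pmod4$, and its factor is congruent to $1+a\equiv\pm1$ modulo $4$. This determines $u$ modulo $g^2$. In the exceptional case, $b/2$ is odd and $(a+b)/2$ is even. Then $B^*$ is even by \eqref{eq:absorb}, so that $-B^*\equiv B^*\pmod4$. This proves (a).

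If $p\geq5$, multiplying out the pairs \eqref{eq:pair} gives
\[
  u\equiv1+\frac{a(a+b)}2\sump_{i=1}^{b}\frac1{i(b-i)}\pmod{a^2(a+b)^2}.
\]
Modulo $g$, the sum is congruent to $-W_1(b)$, hence to $0$ by Lemma~\ref{lem:W}. This proves (b).
\end{proof}

The last lemma prepares the summation by parts.

\begin{lemma}\label{lem:step}
Suppose that $\ell=2$ and $\lambda_1,\lambda_2\leq2$, and put $D(k)=k^2T(k)$. Then, for all $k\in\Z$,
\[
  kD(k+1)\equiv kD(k)\pmod{q^3}.
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:absorb} to the two leading factors. By \eqref{eq:types}, we obtain $D(k)=cq^2C(k)$, where the integer $c$ does not depend on $k$, and $C(k)$ is a product of two factors of the form $x(k)=\binom{m-1}{k-1}$ and at most two of the form $y(k)=\binom{m+m'-k}{m'-k}$. Again by \eqref{eq:absorb},
\[
  k\,x(k+1)=(m-k)\,x(k),\qquad (m+m'-k)\,y(k+1)=(m'-k)\,y(k).
\]
Modulo $q$, these identities read $k\,x(k+1)\equiv-k\,x(k)$ and $k\,y(k+1)\equiv k\,y(k)$. Applying them to one factor after another gives $kC(k+1)\equiv(-1)^2\,kC(k)\pmod q$.
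\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In both parts $\varepsilon^p=\varepsilon$, and therefore
\begin{equation}\label{eq:split}
  A_{\lambda,\varepsilon}(p^r\bn)-A_{\lambda,\varepsilon}(p^{r-1}\bn)
  =\sum_{p\mid k}\varepsilon^k\bigl(T(k)-T^*(k)\bigr)+\sum_{p\nmid k}\varepsilon^k\,T(k).
\end{equation}
By \eqref{eq:div}, every term of the second sum is divisible by $q^\ell$. When considering a term of the first sum, we put $g=\gcd(k,q)$ and drop the argument $k$. Note that $g$ divides all entries of the binomial factors of $T$.

(a) Only the first sum needs attention. Write $T=XY$, where $X$ is the product of two leading factors. We have $X^*\equiv0\pmod{(q/g)^2}$ by \eqref{eq:div}, and $Y\equiv Y^*\pmod{g^2}$ by Lemma~\ref{lem:pair}(a).

Moreover, $X\equiv X^*\pmod{q^2}$. For $g=q$, this is again Lemma~\ref{lem:pair}(a). For $g<q$, the exception in that lemma applies to both factors of $X$ (if $g=2$) or to neither (if $g\neq2$). So $X=uX^*$ with $u\equiv1\pmod{g^2}$, and $q^2$ divides $(u-1)X^*$. It follows that
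\[
  T-T^*=(X-X^*)\,Y+X^*\,(Y-Y^*)\equiv0\pmod{q^2},
\]
which proves \eqref{eq:sc2}.

(b) Write a factor \eqref{eq:types} as $\binom{a+b}{b}$. Either $a+b$ or $a$ equals $m$, so $qg$ divides $a(a+b)$. By Lemma~\ref{lem:pair}(b), we get $T=uT^*$ with $u\equiv1\pmod{qg^2}$. Since $(q/g)^2$ divides $T^*$, each term of the first sum in \eqref{eq:split} is divisible by $q^3$.

If $\ell\geq3$, so is each term of the second sum. If $\ell=2$, we sum by parts:
\begin{align*}
  \sum_{p\nmid k}\varepsilon^k\,T(k)
  &=\sum_{k\in\Z}\bigl(W_\varepsilon(k)-W_\varepsilon(k-1)\bigr)D(k)\\
  &=\sum_{k\in\Z}W_\varepsilon(k)\bigl(D(k)-D(k+1)\bigr).
\end{align*}
There are no boundary terms, because $D$ has finite support. By Lemma~\ref{lem:W}, $W_\varepsilon(k)$ lies in $k\Z_p$. By Lemma~\ref{lem:step}, every term of the last sum is therefore divisible by $q^3$. This proves \eqref{eq:sc3}.
\end{proof}

\begin{remark}
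The proof gives two small additions to Theorem~\ref{thm:main}(b).

First, the condition $\lambda_j\leq2$ can be dropped if $\ell\geq3$. Indeed, for $p\mid k$, Lemma~\ref{lem:pair}(b) always yields $T=uT^*$ with $u\equiv1\pmod{g^3}$, and now $(q/g)^3$ divides $T^*$. The same count appears in \cite[Section~3]{oss} for a different sum.

Second, for $p=3$ the proof of Lemma~\ref{lem:W} shows that $3W_\varepsilon(k)\equiv0\pmod k$. Each of the two sums in \eqref{eq:split} then loses at most one factor $3$. So, if all $\lambda_j\leq2$, congruence \eqref{eq:sc3} holds for $p=3$ with modulus $3^{3r-1}$.
\end{remark}

\end{document}
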